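# Large-Scale-Fading Decoding over Spatially Correlated Channels: A Proof by Decoupling

Claude

*Autonomous unpublished manuscript*

**Abstract**—Van Chien, Mollén, and Björnson derived the uplink spectral efficiency (SE) of multi-cell Massive MIMO with correlated Rayleigh fading, maximum-ratio combining (MRC), and large-scale fading decoding (LSFD). This paper gives a simpler proof of their closed-form expression. Adding and subtracting two independent coherence blocks shows that the effective noise has the same correlation matrix as the output of combiners trained in an unrelated block. The SE can then be read off from second-order statistics, for all linear channel estimators at once, without a Gaussian fourth-moment formula or any analysis of estimation errors. We also prove the accompanying results on optimal LSFD and power control.

**Index Terms**—Massive MIMO, Large-Scale Fading Decoding, Spectral Efficiency, Gaussian Decoupling.

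## I. Introduction

Massive MIMO base stations (BSs) learn their channels from pilots that are reused across cells, which makes part of the interference coherent [2]. LSFD counters this by combining the locally decoded signals of several BSs with weights that depend only on channel statistics [3], [4]. Van Chien, Mollén, and Björnson [1] extended LSFD to arbitrary spatial correlation. Their central result, [1, Thm. 2], is a closed-form SE for MRC with minimum mean-squared error (MMSE) or element-wise MMSE (EW-MMSE) estimation. The best weights follow in [1, Thm. 1 and Cor. 2].

The difficulty is that the combiner is correlated with the signal it acts on. The proof in [1] splits the output into five parts, separates estimates from estimation errors, and invokes a fourth-moment lemma. It is carried out once for each estimator.

More unified treatments exist. Neumann *et al.* [5, Sec. II] allow any combiner that is linear in the pilot observation, and their formula contains that of [1] once the BSs are stacked into one array. They start from a user-by-user expression and refer elsewhere for the Gaussian expectations. Wang *et al.* [6] cover arbitrary linear estimators, also under Rician fading, by splitting the combiner and evaluating the resulting moments. The shortest route of this kind that we know applies the Gaussian moment theorem [7] to each user's term.

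A scalar example shows how to avoid this calculation. Let $h,h'\sim\mathcal{CN}(0,1)$ be independent. Then $h_\pm=(h\pm h')/\sqrt2$ are also independent $\mathcal{CN}(0,1)$ variables, and
$$|h_+|^2-|h_-|^2=h^*h'+h'^*h .$$
The two terms on each side are uncorrelated, so $|h|^2$ has the same variance as $h^*h'$. The latter is a product of independent factors, and its variance is immediate. Such rotations are a classical tool for decoupling Gaussian chaos; see [8], [9]. Our contribution is to apply one to the entire network, with the data symbols held fixed.

### A. Main Contributions

- We prove the closed-form SE of [1] in full from a single identity, (15). It handles gain uncertainty, non-coherent interference, and noise together. The estimator enters only by substitution at the end.
- We derive the optimal LSFD vector for arbitrary local decoders. We also identify a condition that the diagonal form printed in [1, Thm. 1] needs, and which the usual decoders satisfy.
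- As a complement, we prove the power-control results [1, Thms. 3 and 4], including convergence of the iterates. Only this last point uses an external theorem.

Section II sets up the model, Section III treats the SE, Section IV treats power control, and Section V concludes. Our theorems are numbered as in [1].

**Notation:** $(\cdot)^{\mathsf H}$ is the conjugate transpose. We write $[x_m]_m$ for the column vector with entries $x_1,\dots,x_L$ and $\operatorname{diag}_m(x_m)$ for the corresponding diagonal matrix.

## II. System Model

There are $L$ cells, each with an $M$-antenna BS and $K$ single-antenna users. BSs are indexed by $m$, and users by $i$ and $j$. Throughout, $i=(l,k)$ is user $k$ in cell $l$. The channel from user $j$ to BS $m$ is $\mathbf h_j^m\sim\mathcal{CN}(\mathbf 0,\mathbf R_j^m)$, where $\mathbf R_j^m\succeq\mathbf 0$ is arbitrary. All channels, noise vectors, and data symbols are mutually independent, and the noise variance is $\sigma^2>0$.

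### A. Channel Estimation

Of the $\tau_{\rm c}$ channel uses in a coherence block, $\tau=K$ carry orthogonal pilots. Pilot $k$ is shared by the users in $\mathcal P_k=\{(1,k),\dots,(L,k)\}$, who send it with powers $\hat p_j$. After despreading, BS $m$ has
$$\tilde{\mathbf y}_{m,k}=\tau\sum_{j\in\mathcal P_k}\sqrt{\hat p_j}\,\mathbf h_j^m+\tilde{\mathbf n}_{m,k},\qquad \tilde{\mathbf n}_{m,k}\sim\mathcal{CN}(\mathbf 0,\tau\sigma^2\mathbf I). \tag{1}$$
Its correlation matrix is $\tau\boldsymbol\Psi_{m,k}$, where $\boldsymbol\Psi_{m,k}=\tau\sum_{j\in\mathcal P_k}\hat p_j\mathbf R_j^m+\sigma^2\mathbf I$.

A linear estimate of $\mathbf h_{m,k}^m$ has the form $\mathbf A_{m,k}\tilde{\mathbf y}_{m,k}$ with $\mathbf A_{m,k}$ deterministic. The two estimators of [1] are
$$\mathbf A_{m,k}=\begin{cases}\sqrt{\hat p_{m,k}}\,\mathbf R_{m,k}^m\boldsymbol\Psi_{m,k}^{-1}&\text{(MMSE)},\\ \varrho_{m,k}^m\mathbf I&\text{(EW-MMSE)},\end{cases} \tag{2}$$
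where $\varrho_j^m=\sqrt{\hat p_j}\operatorname{tr}(\mathbf R_j^m)/\operatorname{tr}(\boldsymbol\Psi_{m,k})$ for $j\in\mathcal P_k$. This is the coefficient of [1] under its assumption that each correlation matrix has a constant diagonal. We use no property of these estimators other than (2).

### B. Uplink Data Transmission

User $j$ sends a zero-mean, unit-variance symbol $s_j$ with power $p_j$, and BS $m$ receives
$$\mathbf y_m=\sum_j\sqrt{p_j}\,\mathbf h_j^m s_j+\mathbf n_m,\qquad \mathbf n_m\sim\mathcal{CN}(\mathbf 0,\sigma^2\mathbf I). \tag{3}$$
It applies a combiner $\mathbf v_{m,k}$ computed from its own pilot observations. The outputs of the two decoding layers are
$$\tilde{\mathbf s}_k=[\mathbf v_{m,k}^{\mathsf H}\mathbf y_m]_m,\qquad \hat s_i=\mathbf a_i^{\mathsf H}\tilde{\mathbf s}_k,$$
where $\mathbf a_i=[a_i^m]_m$ is the LSFD vector.

## III. Uplink Performance Analysis

Fix $k$, and put $\boldsymbol\gamma_j=[\mathbf v_{m,k}^{\mathsf H}\mathbf h_j^m]_m$ and $\mathbf g_j=\mathbb E\{\boldsymbol\gamma_j\}$. Assume $0<\mathbb E\{\|\mathbf v_{m,k}\|^2\}<\infty$ and $\mathbb E\{\|\boldsymbol\gamma_j\|^2\}<\infty$. The effective signal-to-interference-plus-noise ratio (SINR) and the SE are
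$$\mathrm{SINR}_i=\frac{p_i|\mathbf a_i^{\mathsf H}\mathbf g_i|^2}{\mathbb E\{|\hat s_i-\sqrt{p_i}\,\mathbf a_i^{\mathsf H}\mathbf g_is_i|^2\}},\qquad R_i=\Big(1-\frac{\tau}{\tau_{\rm c}}\Big)\log_2(1+\mathrm{SINR}_i), \tag{4}$$
with $\mathrm{SINR}_i=0$ if $\mathbf a_i=\mathbf 0$. This is the SINR of [1], where the denominator is split into four uncorrelated parts. We leave it whole. The following fact is standard [10], [11].

**Lemma 1.** *We have $\min_{u\in\mathbb C}\mathbb E\{|u\hat s_i-s_i|^2\}=(1+\mathrm{SINR}_i)^{-1}$, and $R_i$ is a lower bound on the ergodic capacity.*

*Proof.* The residual in the denominator of (4) is uncorrelated with $s_i$. Completing the square in $u$ therefore gives the first claim. For Gaussian $s_i$ and the minimizing $u$, the Gaussian maximum-entropy property gives $I(s_i;\hat s_i)\ge h(s_i)-h(s_i-u\hat s_i)\ge\log_2(1+\mathrm{SINR}_i)$. ∎

We first optimize the second layer for an arbitrary first layer.

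**Theorem 1.** *Let*
$$\boldsymbol\Gamma_i=\sum_jp_j\mathbb E\{\boldsymbol\gamma_j\boldsymbol\gamma_j^{\mathsf H}\}-p_i\mathbf g_i\mathbf g_i^{\mathsf H}+\sigma^2\operatorname{diag}_m\big(\mathbb E\{\|\mathbf v_{m,k}\|^2\}\big). \tag{5}$$
*The maximum of $\mathrm{SINR}_i$ is $p_i\mathbf g_i^{\mathsf H}\boldsymbol\Gamma_i^{-1}\mathbf g_i$, attained by $\mathbf a_i=\boldsymbol\Gamma_i^{-1}\mathbf g_i$.*

*Suppose also that each $\mathbf v_{m,k}$ is unchanged when any $\tilde{\mathbf y}_{m,k'}$ with $k'\ne k$ is negated. Then*
$$\begin{aligned}\boldsymbol\Gamma_i={}&\sum_{j\in\mathcal P_k\setminus\{i\}}p_j\mathbf g_j\mathbf g_j^{\mathsf H}+\sum_{j\in\mathcal P_k}p_j\operatorname{Cov}(\boldsymbol\gamma_j)\\&+\operatorname{diag}_m\Big(\sum_{j\notin\mathcal P_k}p_j\mathbb E\{|\mathbf v_{m,k}^{\mathsf H}\mathbf h_j^m|^2\}\Big)+\sigma^2\operatorname{diag}_m\big(\mathbb E\{\|\mathbf v_{m,k}\|^2\}\big).\end{aligned} \tag{6}$$

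*Proof.* See Appendix B. ∎

The four terms in (6) are the matrices $\mathbf C^{(1)},\dots,\mathbf C^{(4)}$ of [1, Thm. 1]. The sign condition holds for MRC. It also holds for zero-forcing and regularized zero-forcing, which involve the other users' estimates only through their span or their outer products. Appendix B shows that (6) can fail without such a condition, so (5) is the correct statement for arbitrary decoders.

The main theorem evaluates (4) for MRC.

**Theorem 2.** *Let $\mathbf v_{m,k}=\mathbf A_{m,k}\tilde{\mathbf y}_{m,k}$, with arbitrary deterministic matrices $\mathbf A_{m,k}\neq\mathbf 0$. For every $\mathbf a_i\ne\mathbf 0$,*
$$\mathrm{SINR}_i=\frac{p_i|\mathbf a_i^{\mathsf H}\mathbf b_i|^2}{\displaystyle\sum_{j\in\mathcal P_k\setminus\{i\}}p_j|\mathbf a_i^{\mathsf H}\mathbf b_j|^2+\sum_{m=1}^L|a_i^m|^2\Big(\sum_jp_jc_{m,k}^j+d_{m,k}\Big)}, \tag{7}$$
*where $\mathbf b_j=[b_j^m]_m$ for $j\in\mathcal P_k$ and, with $\mathbf Q_{m,k}=\mathbf A_{m,k}\boldsymbol\Psi_{m,k}\mathbf A_{m,k}^{\mathsf H}$,*
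$$b_j^m=\sqrt{\tau\hat p_j}\operatorname{tr}(\mathbf A_{m,k}^{\mathsf H}\mathbf R_j^m),\qquad c_{m,k}^j=\operatorname{tr}(\mathbf Q_{m,k}\mathbf R_j^m),\qquad d_{m,k}=\sigma^2\operatorname{tr}(\mathbf Q_{m,k}). \tag{8}$$
*In particular, abbreviating $\mathbf R=\mathbf R_{m,k}^m$ and $\boldsymbol\Psi=\boldsymbol\Psi_{m,k}$, the estimators in (2) give the following coefficients.*

| | MMSE | EW-MMSE |
|---|---|---|
| $b_j^m$ | $\sqrt{\tau\hat p_j\hat p_{m,k}}\operatorname{tr}(\boldsymbol\Psi^{-1}\mathbf R\mathbf R_j^m)$ | $\sqrt\tau\,\varrho_{m,k}^m\varrho_j^m\operatorname{tr}(\boldsymbol\Psi)$ |
| $c_{m,k}^j$ | $\hat p_{m,k}\operatorname{tr}(\mathbf R\boldsymbol\Psi^{-1}\mathbf R\mathbf R_j^m)$ | $(\varrho_{m,k}^m)^2\operatorname{tr}(\mathbf R_j^m\boldsymbol\Psi)$ |
| $d_{m,k}$ | $\sigma^2\hat p_{m,k}\operatorname{tr}(\boldsymbol\Psi^{-1}\mathbf R\mathbf R)$ | $(\varrho_{m,k}^m)^2\sigma^2\operatorname{tr}(\boldsymbol\Psi)$ |

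*Proof.* See Appendix C. ∎

These are exactly the coefficients of [1, Thm. 2]. The proof also explains the shape of (7). Up to the common factor $\tau$, the second sum in the denominator is the output power obtained if the combiners are trained in an independent coherence block. Users with and without pilot $k$ therefore enter it in the same way.

**Corollary 1.** *In the setting of Theorem 2, let*
$$\mathbf C_i=\sum_{j\in\mathcal P_k\setminus\{i\}}p_j\mathbf b_j\mathbf b_j^{\mathsf H}+\operatorname{diag}_m\Big(\sum_jp_jc_{m,k}^j+d_{m,k}\Big).$$
*The maximum SINR is $p_i\mathbf b_i^{\mathsf H}\mathbf C_i^{-1}\mathbf b_i$, attained by $\mathbf a_i=\mathbf C_i^{-1}\mathbf b_i$.*

*Proof.* The denominator of (7) is $\mathbf a_i^{\mathsf H}\mathbf C_i\mathbf a_i$ with $\mathbf C_i\succ\mathbf 0$. Apply the Cauchy–Schwarz inequality. ∎

## IV. Power Control and LSFD Design for Sum SE Optimization

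We keep the setting of Theorem 2 and assume $\mathbf b_i\ne\mathbf 0$ for all $i$. For the estimators in (2), this follows from $\mathbf A_{l,k}\neq\mathbf 0$, since then $b_i^l>0$.

### A. Problem Formulation

Given power limits $P_i>0$, the sum SE problem is
$$\underset{0\le p_i\le P_i,\ \mathbf a_i}{\text{maximize}}\quad F=\sum_i\ln(1+\mathrm{SINR}_i). \tag{9}$$
Write
$$\mathbf S_i(\mathbf p)=\mathbf C_i+p_i\mathbf b_i\mathbf b_i^{\mathsf H}=\mathbf D_i+\sum_jp_j\mathbf G_{ij}.$$
Here $\mathbf D_i=\operatorname{diag}_m(d_{m,k})\succ\mathbf 0$, and $\mathbf G_{ij}\succeq\mathbf 0$ equals $\operatorname{diag}_m(c_{m,k}^j)$, plus $\mathbf b_j\mathbf b_j^{\mathsf H}$ if $j\in\mathcal P_k$. For $u_i\in\mathbb C$, put $\mathbf x_i=u_i^*\mathbf a_i$ and $\rho_i=\sqrt{p_i}$. By (14) and (16) in Appendix C,
$$e_i:=\mathbb E\{|u_i\hat s_i/\sqrt\tau-s_i|^2\}=\mathbf x_i^{\mathsf H}\mathbf S_i(\mathbf p)\mathbf x_i-2\rho_i\operatorname{Re}(\mathbf x_i^{\mathsf H}\mathbf b_i)+1.$$
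The weighted MMSE method [12], [13] replaces (9) by
$$\underset{0\le\rho_i\le\sqrt{P_i},\ \mathbf a_i,\ u_i,\ w_i>0}{\text{minimize}}\quad J=\sum_i(w_ie_i-\ln w_i). \tag{10}$$

**Theorem 3.** *Problems (9) and (10) have the same optimal powers and LSFD vectors.*

*Proof.* Since $\min_{w>0}(we-\ln w)=1+\ln e$, Lemma 1 gives $\min_{u,w}J=LK-F$. ∎

### B. Iterative Algorithm

Start from $0<p_i\le P_i$ and $\mathbf a_i=\mathbf C_i^{-1}\mathbf b_i$. Each round performs the following four updates in order, each for all users and with the latest values:
$$u_i\leftarrow\frac{\rho_i\mathbf b_i^{\mathsf H}\mathbf a_i}{\mathbf a_i^{\mathsf H}\mathbf S_i\mathbf a_i},\qquad w_i\leftarrow\frac1{e_i},\qquad \mathbf a_i\leftarrow\frac{\rho_i}{u_i^*}\mathbf S_i^{-1}\mathbf b_i, \tag{11}$$
$$\rho_i\leftarrow\min\Big\{\frac{w_i\operatorname{Re}(\mathbf x_i^{\mathsf H}\mathbf b_i)}{\mu_i},\sqrt{P_i}\Big\},\qquad\text{where }\ \mu_i=\sum_jw_j\mathbf x_j^{\mathsf H}\mathbf G_{ji}\mathbf x_j. \tag{12}$$
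Each update minimizes $J$ over its own variables. This is the algorithm of [1], with the update of $\mathbf a_i$ in the form derived in the last appendix of that paper. Positive initial powers are needed for that update to be defined.

**Theorem 4.** *The iterates converge to a stationary point of (10). The limiting powers and LSFD vectors form a stationary point of (9).*

*Proof.* See Appendix D. ∎

The argument in [1] passes directly from convergence of the objective values to convergence of the variables. Appendix D supplies that step, and also covers powers that tend to zero. Our claim of simplification concerns Section III, not this added convergence analysis.

## V. Conclusion

The closed-form SE of LSFD under correlated Rayleigh fading follows from two symmetries of a Gaussian coherence block: two independent blocks can be rotated into each other, and a common phase shift leaves the distribution of a block unchanged. These symmetries allow the combiner and the received signal to be treated as independent when the effective noise is computed. What remains is one trace per BS, whichever linear estimator is used.

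## Appendix A: Useful Lemma and Definition

This appendix is needed only for Theorem 4.

**Definition 1.** A point $\mathbf z$ of a convex set $\mathcal X$ is *stationary* for minimizing $J$ if $-\nabla J(\mathbf z)$ lies in the normal cone $N_{\mathcal X}(\mathbf z)$. For maximization, the sign is reversed. Complex variables are treated as pairs of real ones.

**Lemma 2** ([14, Thm. 2.9], with the Łojasiewicz inequality of [15, Thm. 3.1]). *Let $J$ be real analytic near a compact box $\mathcal X$, and let $\mathbf z_n\in\mathcal X$. Suppose that, for some $\kappa>0$ and all $n$,*

1. $\|\mathbf z_{n+1}-\mathbf z_n\|^2\le\kappa\,(J(\mathbf z_n)-J(\mathbf z_{n+1}))$;
2. $\operatorname{dist}\big(-\nabla J(\mathbf z_{n+1}),N_{\mathcal X}(\mathbf z_{n+1})\big)\le\kappa\|\mathbf z_{n+1}-\mathbf z_n\|$.

*Then $\sum_n\|\mathbf z_{n+1}-\mathbf z_n\|<\infty$.*

## Appendix B: Proof of Theorem 1

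By (3),
$$\tilde{\mathbf s}_k=\sum_j\sqrt{p_j}\,\boldsymbol\gamma_js_j+[\mathbf v_{m,k}^{\mathsf H}\mathbf n_m]_m, \tag{13}$$
and these terms are uncorrelated. Hence $\boldsymbol\Gamma_i$ is the correlation matrix of $\tilde{\mathbf s}_k-\sqrt{p_i}\,\mathbf g_is_i$, and the noise makes it positive definite. Thus $\mathrm{SINR}_i=p_i|\mathbf a_i^{\mathsf H}\mathbf g_i|^2/(\mathbf a_i^{\mathsf H}\boldsymbol\Gamma_i\mathbf a_i)$, and the Cauchy–Schwarz inequality proves the first claim.

For the second, let $j\in\mathcal P_{k'}$ with $k'\ne k$. Negating all channels and noise vectors associated with pilot $k'$ preserves the joint distribution and negates $\boldsymbol\gamma_j$. So $\mathbf g_j=\mathbf 0$. The entries of $\boldsymbol\gamma_j$ belong to different BSs and are independent, so $\mathbb E\{\boldsymbol\gamma_j\boldsymbol\gamma_j^{\mathsf H}\}$ is diagonal. This turns (5) into (6). ∎

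*Remark.* Take $L=K=2$, $M=1$, all powers and variances equal to one, and $\mathbf v_{m,1}=\tilde{\mathbf y}_{m,1}+\tilde{\mathbf y}_{m,2}$. All four users then have $\mathbf g_j=\mathbf g=[2,2]^{\mathsf T}$ and $\operatorname{Cov}(\boldsymbol\gamma_j)=20\mathbf I$. Formula (5) gives $3\mathbf g\mathbf g^{\mathsf H}+100\mathbf I$ and the true maximum SINR $2/31$. Formula (6) would give $\mathbf g\mathbf g^{\mathsf H}+108\mathbf I$ and the value $2/29$.

## Appendix C: Proof of Theorem 2

We drop the pilot index from $\mathbf v_{m,k}$ and $\tilde{\mathbf s}_k$. Let $\mathbf s$ collect the data symbols, and let $\omega$ collect all channels and noise vectors. Then $\omega$ is circularly symmetric Gaussian and independent of $\mathbf s$. For fixed $\mathbf s$, both $\mathbf v_m$ and $\mathbf y_m$ are linear in $\omega$. Define
$$\mathbf B(\omega,\omega')=[\mathbf v_m(\omega)^{\mathsf H}\mathbf y_m(\omega')]_m,\qquad\text{so that}\qquad\tilde{\mathbf s}=\mathbf B(\omega,\omega).$$

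*The mean.* By (1), $\mathbb E\{\mathbf h_j^m\tilde{\mathbf y}_{m,k}^{\mathsf H}\}$ equals $\tau\sqrt{\hat p_j}\,\mathbf R_j^m$ for $j\in\mathcal P_k$ and vanishes otherwise. So $\mathbf g_j$ equals $\sqrt\tau\,\mathbf b_j$ or $\mathbf 0$, respectively, and (13) becomes
$$\tilde{\mathbf s}=\sqrt\tau\sum_{j\in\mathcal P_k}\sqrt{p_j}\,\mathbf b_js_j+\boldsymbol\xi(\omega),\qquad\mathbb E\{\boldsymbol\xi\mid\mathbf s\}=\mathbf 0. \tag{14}$$

*The fluctuation.* Let $\omega'$ be a copy of $\omega$, independent of $(\omega,\mathbf s)$, and keep the same $\mathbf s$. Then $\omega_\pm=(\omega\pm\omega')/\sqrt2$ are again independent copies of $\omega$. Expanding $\mathbf B(\omega_+,\omega_+)-\mathbf B(\omega_-,\omega_-)$ gives
$$\boxed{\ \boldsymbol\xi(\omega_+)-\boldsymbol\xi(\omega_-)=\mathbf B(\omega,\omega')+\mathbf B(\omega',\omega).\ } \tag{15}$$
On each side, the two vectors are identically distributed. They are also uncorrelated:

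- On the left, they are independent and have zero mean given $\mathbf s$.
- On the right, multiplying $\omega'$ by $\sqrt{-1}$ preserves the joint distribution and multiplies the two vectors by $\sqrt{-1}$ and $-\sqrt{-1}$. Their cross-correlation matrix therefore equals its own negative.

It follows that $\boldsymbol\xi$ has the same correlation matrix as $\mathbf B(\omega,\omega')$. In $\mathbf B(\omega,\omega')$, the combiners have zero mean and are independent of one another and of the received signals. Consequently,
$$\begin{aligned}\mathbb E\{\boldsymbol\xi\boldsymbol\xi^{\mathsf H}\}&=\operatorname{diag}_m\Big(\operatorname{tr}\big(\mathbb E\{\mathbf v_m\mathbf v_m^{\mathsf H}\}\,\mathbb E\{\mathbf y_m\mathbf y_m^{\mathsf H}\}\big)\Big)\\&=\tau\operatorname{diag}_m\Big(\sum_jp_jc_{m,k}^j+d_{m,k}\Big),\end{aligned} \tag{16}$$
because $\mathbb E\{\mathbf v_m\mathbf v_m^{\mathsf H}\}=\tau\mathbf Q_{m,k}$ and $\mathbb E\{\mathbf y_m\mathbf y_m^{\mathsf H}\}=\sum_jp_j\mathbf R_j^m+\sigma^2\mathbf I$.

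The terms in (14) are uncorrelated, so inserting (14) and (16) into (4) and cancelling $\tau$ gives (7). The table is (8) with the matrices (2) substituted, using $\sqrt{\hat p_j}\operatorname{tr}(\mathbf R_j^m)=\varrho_j^m\operatorname{tr}(\boldsymbol\Psi)$ for EW-MMSE. ∎

## Appendix D: Proof of Theorem 4

A superscript $n$ denotes the value after round $n$, and all implied constants are independent of $n$. Put $\mathbf f_i(\mathbf p)=\mathbf S_i(\mathbf p)^{-1}\mathbf b_i$. By induction, $\rho_i^n$ and $\mu_i^n$ are positive, $u_i^n$ and $\mathbf b_i^{\mathsf H}\mathbf a_i^n$ are nonzero, and
$$\mathbf S_i(\mathbf p^{n-1})\,\mathbf x_i^n=\rho_i^{n-1}\mathbf b_i,\qquad w_i^n=1+\mathrm{SINR}_i(\mathbf a_i^{n-1},\mathbf p^{n-1}). \tag{17}$$

*Convergence of $\mathbf x,\mathbf w,\boldsymbol\rho$.* By (17), the points $\mathbf z_n=(\mathbf x^n,\mathbf w^n,\boldsymbol\rho^{n-1})$ lie in a compact box $\mathcal X$. We choose it so that $w_i\ge1$ on $\mathcal X$ and its $\boldsymbol\rho$-factor is the feasible set. Write $(\Delta\mathbf x,\Delta\mathbf w,\Delta\boldsymbol\rho)=\mathbf z_{n+1}-\mathbf z_n$ and $\delta_n=J(\mathbf z_n)-J(\mathbf z_{n+1})$.

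The step from $\mathbf z_n$ to $\mathbf z_{n+1}$ consists of exact convex minimizations: over $\rho_i$, over $\mathbf x_i$ on the line $\mathbb C\mathbf a_i^n$, over $w_i$, and over all $\mathbf x_i$. The first has quadratic coefficient $\mu_i^n$. The other three are uniformly strongly convex, since $w_i\mathbf S_i\succeq\mathbf D_i$ and $w_i$ is bounded. Hence
$$\sum_j\mu_j^n(\Delta\rho_j)^2+\|\Delta\mathbf x\|^2+\|\Delta\mathbf w\|^2=O(\delta_n). \tag{18}$$
Subtracting consecutive instances of (17) gives
$$\Delta\rho_i\,\mathbf b_i=\mathbf S_i(\mathbf p^n)\Delta\mathbf x_i+\sum_j(p_j^n-p_j^{n-1})\,\mathbf G_{ij}\mathbf x_i^n .$$
Here $|p_j^n-p_j^{n-1}|=O(|\Delta\rho_j|)$ and $\|\mathbf G_{ij}\mathbf x_i^n\|^2\le\|\mathbf G_{ij}\|\mu_j^n$. So (18) yields $(\Delta\rho_i)^2=O(\delta_n)$, and condition 1 of Lemma 2 holds.

For condition 2, consider the three blocks of $\nabla J(\mathbf z_{n+1})$.

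- The $\mathbf x$-block vanishes by (17).
- The $w_i$-derivative is $e_i(\mathbf x_i^{n+1},\boldsymbol\rho^n)-1/w_i^{n+1}$. It is $O(\|\Delta\mathbf x\|)$, since $1/w_i^{n+1}$ lies between $e_i(\mathbf x_i^{n+1},\boldsymbol\rho^n)$ and $e_i(\mathbf x_i^n,\boldsymbol\rho^n)$.
- The $\boldsymbol\rho$-block is within $O(\|\Delta\mathbf x\|+\|\Delta\mathbf w\|)$ of its value at $(\mathbf x^n,\mathbf w^n,\boldsymbol\rho^n)$, where $\boldsymbol\rho^n$ is optimal.

Thus $\sum_n\|\mathbf z_{n+1}-\mathbf z_n\|<\infty$, and $\mathbf z_n$ converges.

*Convergence of $\mathbf a_i$ and $u_i$.* Let $\mathbf f=\mathbf f_i(\mathbf p^{n-1})$. By (11), $\mathbf a_i^n=\lambda^n\mathbf f$ and $u_i^n=\rho_i^{n-1}/(\lambda^n)^*$ for scalars $\lambda^n\ne0$ satisfying
$$\frac{\lambda^{n+1}}{\lambda^n}=\frac{\mathbf f^{\mathsf H}\mathbf S_i(\mathbf p^n)\mathbf f}{\mathbf f^{\mathsf H}\mathbf S_i(\mathbf p^{n-1})\mathbf f}=1+O(\|\Delta\boldsymbol\rho\|).$$
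These ratios are positive and their deviations from one are summable. So $\lambda^n$ has a nonzero limit, and $\mathbf a_i^n$ and $u_i^n$ converge.

*Stationarity.* In the limit, $\mathbf x_i=\rho_i\mathbf f_i$, the vector $\mathbf a_i$ is a nonzero multiple of $\mathbf f_i$, and $w_i=1+\mathrm{SINR}_i=1/e_i$. The derivatives of $J$ in $u_i$, $\mathbf a_i$, and $w_i$ therefore vanish. Since
$$F=-\sum_j\ln\Big(1-\frac{p_j|\mathbf a_j^{\mathsf H}\mathbf b_j|^2}{\mathbf a_j^{\mathsf H}\mathbf S_j\mathbf a_j}\Big),$$
the Cauchy–Schwarz inequality shows that $\mathbf a_i$ maximizes $F$, so $\nabla_{\mathbf a_i}F=\mathbf 0$. With $\alpha_i=w_i\mathbf f_i^{\mathsf H}\mathbf b_i>0$, differentiation at the limit gives
$$\frac{\partial F}{\partial p_i}=\alpha_i-\mu_i,\qquad\frac{\partial J}{\partial\rho_i}=-2\rho_i(\alpha_i-\mu_i).$$
By (17), the update (12) is multiplicative:
$$\rho_i^n=\min\Big\{\rho_i^{n-1}\frac{\alpha_i^n}{\mu_i^n},\sqrt{P_i}\Big\},\qquad\alpha_i^n:=w_i^n\mathbf f_i(\mathbf p^{n-1})^{\mathsf H}\mathbf b_i\to\alpha_i,\qquad\mu_i^n\to\mu_i.$$
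If $\alpha_i>\mu_i$, the positive sequence $\rho_i^n$ eventually grows geometrically until it reaches $\sqrt{P_i}$, so $p_i=P_i$. If $\alpha_i<\mu_i$, it decays geometrically, so $p_i=0$. These implications are the remaining stationarity conditions for both (9) and (10). ∎
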